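\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Remote Estimation without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a sensor that observes a scalar autoregressive source and pays for every report it sends to an estimator. Since silence is informative, the two strategies must be optimized together. The known solutions of this problem assume symmetric noise and a symmetric distortion. We show that if the noise is log-concave, however skewed, then for every bowl-shaped distortion there is a globally optimal policy of interval form: the sensor stays silent exactly when the noise accumulated since its last report lies in a time-dependent interval. The same holds for log-concave random walks on the integers. Log-concavity is also necessary: for every other nondegenerate noise distribution there is a two-period problem in which all interval policies are strictly suboptimal.
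\end{abstract}

\section{Introduction}
In many monitoring systems, measuring is cheap and communicating is expensive. A sensor then reports only occasionally, and a remote estimator fills in the gaps. An estimator that knows the sensor's rule also learns something in the periods in which it hears nothing.

Consider, for instance, a battery-powered gauge in a reservoir. The daily inflow is usually small and occasionally large, so its distribution is skewed. The operator's loss is skewed as well, since underestimating the water level is more dangerous than overestimating it. The natural design is to stay silent while the level remains in a band. But the gauge could instead be silent on several separate ranges, some chosen to make today's estimate accurate and others to make next week's estimate accurate.

Can such a design beat every band? The same question arises in tracking a backlog, the wear of a machine, or the position of a vehicle that drifts in one direction.

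When the noise is symmetric and unimodal and the distortion is even, the answer is known: an optimal sensor uses a band centered at the linear prediction of the state \cite{HMY,LM,NBTV,CM}. The proofs rely on the fact that all the relevant distributions have a common center. Without symmetry there is no such center. The estimates used during a silent spell then have to be optimized too, and the sensor's best response to a given sequence of estimates need not be a band. To our knowledge, the structure of globally optimal policies for a dynamic source has remained open in this case.

\paragraph{Our contribution}
We take our method from the work of Arieli, Babichenko, Shaiderman and Shi \cite{ABSS} on dynamic persuasion. They view a stopping rule as a sequence of submeasures, show that an interval is the minimal submeasure in the Blackwell order, and carry this comparison forward in time through kernels that preserve that order. The Blackwell order does not suit our problem, but the \emph{dispersive order} does. An interval around the mode is less dispersed than a given submeasure of the same mass, and log-concave noise preserves this comparison.

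Our first main result, Theorem \ref{thm:real}, states that an \emph{interval policy} is globally optimal whenever the noise is log-concave. The distortion can be any bowl-shaped function, the horizon can be finite or infinite, and the price of a report can depend on the times of earlier reports. The result covers exponential, Gumbel and skew-normal noise, and it is new even for Gaussian noise when the distortion is asymmetric. Theorem \ref{thm:converse} is its converse. Together, they identify exactly the noise distributions for which interval policies are always optimal.

Our second main result, Theorem \ref{thm:lattice}, treats random walks on the integers, such as Poisson and binomial counting processes. Here the noise does not preserve the dispersive order. We show that it does so up to a mixture, and that this is enough.

\subsection{Related Literature}
The closest results are the symmetric ones. Hajek, Mitzel and Yang \cite{HMY} introduced majorization arguments in a model of paging and registration. Lipsa and Martins \cite{LM} proved the optimality of a symmetric threshold for scalar linear sources. Nayyar, Ba\c{s}ar, Teneketzis and Veeravalli \cite{NBTV} added energy harvesting, and Chakravorty and Mahajan \cite{CM} solved the discounted and average-cost problems on both $\R$ and $\Z$. Extensions to unreliable channels \cite{CM20,DSB} retain the symmetry assumption. These proofs, like that of \cite{ABSS} and like ours, propagate an order between distributions through time. Our theorems do not contain the symmetric ones, which allow symmetric unimodal noise that is not log-concave and which locate the center of the band.

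Less is known about asymmetric policies. Molin and Hirche \cite{MH17} optimize the two strategies alternately, and they find numerically that asymmetric rules can outperform symmetric ones when the noise is bimodal. Asymmetric thresholds also arise in the one-shot problem of \cite{VM}. Gao, Akyol and Ba\c{s}ar \cite{GAB} use log-concavity to compare the variances of truncations of a source that is independent over time. A separate literature studies vector Gaussian sources (e.g., \cite{SBHJ}), which we do not consider.

Our probabilistic tools are classical. The link between log-concavity and unimodality is due to Ibragimov \cite{Ib} on $\R$ and to Keilson and Gerber \cite{KG} on $\Z$. Its link with the dispersive order is due to Lewis and Thompson \cite{LT}. See \cite[Section 3.B]{SS} for this order and for comparisons of truncated distributions.

\section{Model and Preliminaries}\label{sec:model}
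The state space $\G$ is either $\R$ or $\Z$, and the horizon is $T\le\infty$. The source evolves according to
\[
X_{t+1}=a_tX_t+W_t ,
\]
where $X_1,W_1,W_2,\dots$ are independent and the $a_t$ are real constants. When $\G=\Z$ we take $a_t=1$. We denote the law of $W_t$ by $w_t$.

In period $t$ the sensor chooses $U_t\in\{0,1\}$ as a measurable function of $X_1,\dots,X_t$ and of a private random seed that is independent of the source. The estimator receives $X_t$ if $U_t=1$, and a blank otherwise. It then chooses $\hat X_t\in\G$ as a measurable function of everything it has received. A \emph{policy} is a pair of such strategies, and the goal is to minimize
\begin{equation}\label{eq:cost}
\E\sum_{t=1}^T\Big[\rho_t(X_t-\hat X_t)+\lambda_t(U_1,\dots,U_{t-1})\,U_t\Big].
\end{equation}
The prices $\lambda_t$ take values in $[0,\infty]$, with $0\cdot\infty=0$. Thus \eqref{eq:cost} includes discounting, as well as hard limits on the number or the spacing of reports.

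Each distortion $\rho_t:\G\to[0,\infty)$ is \emph{bowl-shaped}: it vanishes at $0$, is nonincreasing to the left of $0$, and is nondecreasing to the right. We also assume that $\rho_t$ is lower semicontinuous and has the same limit, possibly infinite, at $-\infty$ and $+\infty$.\footnote{These two conditions are used only to show that the minimum is attained.}

A measure on $\R$ is \emph{log-concave} if it has a density whose logarithm is concave, with the value $-\infty$ allowed. A measure $w$ on $\Z$ is log-concave if its support is an interval and $w(n)^2\ge w(n-1)w(n+1)$ for all $n$. Intervals in $\G$ may be empty or unbounded.

\begin{example}
The symmetric solution fails already for $T=1$. Let $X_1$ be exponential with mean $1$, let $\rho_1(e)=e^2$, and let $\lambda_1=r^2$ with $0<r<1$. If the estimate after silence is $c$, then the best silent set is $(c-r,c+r)$. Compared with always reporting, it saves $\E(r^2-(X_1-c)^2)^+$, which for $c\ge r$ is proportional to $e^{-c}$. Hence moving the estimate from the prediction $c=1$ to $c=r$ multiplies the saving by $e^{1-r}$.
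\end{example}

\subsection{Scheduling as a stopping problem}
A report reveals the state and so restarts the problem. We therefore consider a single silent spell. A \emph{rule} $(\tau,c)$ consists of the time $\tau\in\{1,2,\dots\}\cup\{\infty\}$ of the first report, which is a possibly randomized stopping time of the source, and a sequence $c=(c_t)$ of deterministic estimates in $\G$. Given charges $K_t\in[0,\infty]$, its cost up to period $n$ is
\begin{equation}\label{eq:spell}
J_n(\tau,c)=\E\sum_{t=1}^n\Big[\rho_t(X_t-c_t)\ind_{\{\tau>t\}}+K_t\ind_{\{\tau=t\}}\Big].
\end{equation}
The \emph{spell problem} is to minimize $J_T$.

After a report in period $s$, define the \emph{accumulated noise} $Z_t=X_t-a_{t-1}\cdots a_sX_s$ for $t>s$. This process follows the same recursion as the source, starting from $Z_{s+1}=W_s$. Before the first report we set $Z_t=X_t$.

\begin{definition}
A rule is an \emph{interval rule} if $\tau=\inf\{t:X_t\notin I_t\}$ for some deterministic intervals $I_t$. An \emph{interval policy} applies an interval rule to $Z$ in every spell. That is, the sensor is silent exactly when $Z_t\in I_t$, and the estimate is then $(X_t-Z_t)+c_t$. Here $I_t$ and $c_t$ depend only on $t$ and on the times of the earlier reports. When a report arrives, the estimate is the reported state.
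\end{definition}

The next two lemmas reduce our task to finite-horizon spells. The first is proved in Appendix \ref{ap:prelim}, together with Lemma \ref{lem:minimal} below. The second is proved in Appendix \ref{ap:exist}.

\begin{lemma}\label{lem:reduction}
Suppose that, for all charges, the spell problem has an optimal interval rule, both when it starts from $X_1$ and when it starts from $W_s$ in any period $s+1$. Then some interval policy minimizes \eqref{eq:cost}.
\end{lemma}

\begin{lemma}\label{lem:exist}
Suppose that $\G=\Z$ or that every $X_t$ has a density. If, for every finite $n\le T$, the infimum of $J_n$ over interval rules equals its infimum over all rules, then some interval rule minimizes $J_T$.
\end{lemma}

\subsection{Rules as sequences of measures}
For a finite measure $\mu$, we write $|\mu|$ for its mass, $\mu(f)$ for $\int f\,d\mu$, $\mu|_B$ for its restriction to $B$, and $S_\#\mu$ for its image under a map $S$. We write $\nu\le\mu$ if $\nu(B)\le\mu(B)$ for all Borel sets $B$. A rule defines the measures
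\[
\mu_t(B)=\Pro(X_t\in B,\ \tau\ge t),\qquad \nu_t(B)=\Pro(X_t\in B,\ \tau>t).
\]
Let $\sigma_t\nu$ be the convolution of $w_t$ with the image of $\nu$ under $x\mapsto a_tx$. Since $W_t$ is independent of the pair $(X_t,\ind_{\{\tau>t\}})$, we have
\begin{equation}\label{eq:recursion}
\nu_t\le\mu_t,\qquad \mu_{t+1}=\sigma_t\nu_t,\qquad
J_n=\sum_{t=1}^n\Big[\nu_t\big(\rho_t(\cdot-c_t)\big)+K_t\big(|\mu_t|-|\nu_t|\big)\Big].
\end{equation}
For an interval rule, $\nu_t=\mu_t|_{I_t}$.

\subsection{Kernels that preserve the dispersive order}
\begin{definition}
A \emph{contraction} is a map $S:\G\to\G$ such that $0\le S(y)-S(x)\le y-x$ whenever $x\le y$. We write $\mu\preceq\mu'$ if $\mu=S_\#\mu'$ for some contraction $S$.
\end{definition}

Comparable measures have equal masses, and the relation is transitive. For probability measures on $\R$ it is the dispersive order: the distance between any two quantiles of $\mu$ is at most the corresponding distance for $\mu'$.

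Two properties of a contraction $S$ drive the proofs. First, $S$ carries submeasures to submeasures:
\begin{equation}\label{eq:transport}
\nu'\le\mu'\quad\Longrightarrow\quad S_\#\nu'\le S_\#\mu'.
\end{equation}
Second, $S(x)-S(c)$ lies between $0$ and $x-c$. Hence, for every bowl-shaped $\rho$,
\begin{equation}\label{eq:distortion}
(S_\#\nu')\big(\rho(\cdot-S(c))\big)\le\nu'\big(\rho(\cdot-c)\big).
\end{equation}

\begin{lemma}\label{lem:preserve}
Let $\G=\R$ and let $w_t$ be log-concave.
\begin{itemize}
\item[(i)] If $\nu\preceq\nu'$, then $\sigma_t\nu\preceq\sigma_t\nu'$.
\item[(ii)] If $\nu$ has a unimodal density, then so does $\sigma_t\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a_t=0$ both claims are immediate. Otherwise, multiplication by $a_t$ preserves unimodality. It also preserves $\preceq$, because $y\mapsto a_tS(y/a_t)$ is a contraction whenever $S$ is. For the convolution we use two classical theorems. Adding an independent random variable with a log-concave density to two variables preserves the dispersive order between them \cite{LT}; see also \cite[Section 3.B]{SS}. Adding it to a unimodal variable preserves unimodality \cite{Ib}.
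\end{proof}

The orders used in earlier work would not serve here. A spread in the Blackwell order can contain a highly concentrated part. For example, $\frac12(\delta_{-1}+\delta_1)$ is a spread of the uniform law on $[-1,1]$, yet half of its mass can be estimated without error. Majorization, for its part, is not preserved by skewed noise. It does not distinguish an exponential variable from its negative, but adding an independent copy of that variable turns the first into a gamma variable and the second into a Laplace variable.

\subsection{Minimality of intervals}
The following lemma plays the role of the Blackwell minimality of intervals in \cite{ABSS}.

\begin{lemma}\label{lem:minimal}
Let $\mu$ be a finite measure on $\R$ with a unimodal density and a mode $x^*$. For every $\nu\le\mu$ there is an interval $I\ni x^*$ such that $\mu|_I\preceq\nu$.
\end{lemma}

\section{Global Optimality of Interval Policies}\label{sec:real}
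Our first main result removes the symmetry assumptions for real-valued sources.

\begin{theorem}\label{thm:real}
Let $\G=\R$. If $X_1$ has a unimodal density and every $w_t$ is log-concave, then some interval policy minimizes \eqref{eq:cost} among all policies.
\end{theorem}

The theorem replaces the choice of an arbitrary silent set by the choice of two endpoints in each period of a spell. It does not give a formula for these endpoints, which depend on the instance. The theorem rests on a comparison that involves neither the prices nor the distortions.

\begin{proposition}\label{prop:compare}
Under the assumptions of Theorem \ref{thm:real}, for every rule $(\tau',c')$ there is an interval rule $(\tau,c)$ such that $\Pro(\tau>t)=\Pro(\tau'>t)$ and
\[
\E\big[\rho(X_t-c_t)\ind_{\{\tau>t\}}\big]\le\E\big[\rho(X_t-c'_t)\ind_{\{\tau'>t\}}\big]
\]
for every period $t$ and every bowl-shaped $\rho$.
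\end{proposition}

\noindent\textbf{The role of log-concavity.}
The assumption on the noise cannot be weakened, on either state space.

\begin{theorem}\label{thm:converse}
Let $w$ be a nondegenerate distribution on $\G$ that is not log-concave. There is a problem with $T=2$, $a_1=1$, $w_1=w$, bounded continuous distortions, and $X_1$ uniform on an interval, in which every interval policy is strictly suboptimal.
\end{theorem}

The idea is that such noise can turn a unimodal benefit from tomorrow's silence into a benefit with two peaks today. The proof is in Appendix \ref{ap:converse}.

\subsection{Proof of Theorem \ref{thm:real}}
\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $\mu'_t,\nu'_t$ be the measures of $(\tau',c')$. We construct $I_t$ and $c_t$ by induction, maintaining the hypothesis that $\mu_t$ has a unimodal density and $\mu_t\preceq\mu'_t$. It holds for $t=1$, since $\mu_1=\mu'_1$.

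Assume that it holds for $t$, and let $S$ be a contraction with $\mu_t=S_\#\mu'_t$. By \eqref{eq:transport}, the measure $\psi=S_\#\nu'_t$ satisfies $\psi\le\mu_t$. Lemma \ref{lem:minimal} gives an interval $I_t$ and a contraction $R$ with $\mu_t|_{I_t}=R_\#\psi$. Set
\[
\nu_t=\mu_t|_{I_t}=(R\circ S)_\#\nu'_t,\qquad c_t=R(S(c'_t)).
\]
Then $|\nu_t|=|\nu'_t|$, which is the first assertion for period $t$. The second assertion is \eqref{eq:distortion}, applied to the contraction $R\circ S$.

Finally, $\nu_t\preceq\nu'_t$, and $\nu_t$ has a unimodal density because it is the restriction of $\mu_t$ to an interval. By Lemma \ref{lem:preserve}, $\mu_{t+1}=\sigma_t\nu_t$ has a unimodal density and satisfies $\mu_{t+1}\preceq\sigma_t\nu'_t=\mu'_{t+1}$. This completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:real}}]
By Proposition \ref{prop:compare}, for every rule there is an interval rule whose cost $J_n$ is no larger, whatever $n$ and the charges are. Lemma \ref{lem:exist} then gives an optimal interval rule. Log-concave densities are unimodal, so the same argument applies to the spells that start from $W_s$. Lemma \ref{lem:reduction} concludes the proof.
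\end{proof}

\subsection{Extension to long-run average costs}
\begin{corollary}\label{cor:average}
Let $a_t=a$, $w_t=w$, $\rho_t=\rho$ and $\lambda_t=\lambda<\infty$ be constant, let $w$ be log-concave on $\R$, and let $X_1\sim w$. The infimum over all policies of the long-run average expected cost equals
\[
\gamma=\inf\frac{\lambda+\E\sum_{t<\tau}\rho(X_t-c_t)}{\E\,\tau},
\]
where the infimum is taken over interval rules with bounded $\tau$.
\end{corollary}
\begin{proof}
By the renewal-reward theorem, repeating one such rule after every report yields an average cost equal to its ratio. Conversely, let $V_n$ be the optimal cost for horizon $n$. Take an optimal interval policy for this horizon and add a forced report in period $n+1$. Given the past, each spell now follows an interval rule with bounded $\tau$, so its expected cost is at least $\gamma$ times its expected length. The lengths add up to $n+1$. Hence $V_n+\lambda\ge\gamma(n+1)$, and no policy has an average cost below $\gamma$.
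\end{proof}

\section{Application to Integer Random Walks}\label{sec:lattice}
We now let $\G=\Z$, so that $X_{t+1}=X_t+W_t$ and $\sigma_t\nu=\nu*w_t$. The steps may have any drift. For example, they may be Bernoulli, binomial, Poisson or geometric.

\begin{theorem}\label{thm:lattice}
Let $\G=\Z$. If the law of $X_1$ and every $w_t$ are log-concave, then some interval policy minimizes \eqref{eq:cost} among all policies.
\end{theorem}

Corollary \ref{cor:average} therefore holds on $\Z$ as well, with the same proof.

\subsection{Idea of the proof of Theorem \ref{thm:lattice}}
The argument of Section \ref{sec:real} breaks down because a contraction cannot split an atom. For instance, let $w$ be uniform on $\{0,1\}$. Then $\delta_0\preceq w$. However, $\delta_0*w$ has masses $(\frac12,\frac12)$ and $w*w$ has masses $(\frac14,\frac12,\frac14)$, so the former is not a monotone image of the latter.

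We repair the argument by allowing mixtures. Lemma \ref{lem:mixnoise} shows that noise preserves the order up to a mixture, and Lemma \ref{lem:mixinterval} shows that intervals are minimal up to a mixture. This suffices because the optimal cost is an infimum of affine functions of the measure.

\subsection{Proof of Theorem \ref{thm:lattice}}
\begin{lemma}\label{lem:mixnoise}
Let $\nu\preceq\nu'$ be finite measures on $\Z$, and let $w$ be a log-concave distribution. There are measures $\eta_u$, $u\in(0,1)$, such that
\[
\nu'*w=\int_0^1\eta_u\,du\qquad\text{and}\qquad \nu*w\preceq\eta_u\ \text{ for every }u.
\]
\end{lemma}
\begin{proof}
We may assume that $|\nu'|=1$. Write $\nu=S_\#\nu'$, and let $Y\sim\nu'$ and $W\sim w$ be independent. Put $N=S(Y)+W$ and $D=Y-S(Y)$. Then $N\sim\nu*w$ and $N+D\sim\nu'*w$. Moreover, $D$ is a nondecreasing function of $Y$.

For $n<n'$ and $y<y'$, the log-concavity of $w$ and the monotonicity of $S$ give
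\[
w(n-S(y))\,w(n'-S(y'))\ \ge\ w(n-S(y'))\,w(n'-S(y)).
\]
Multiplying by $\nu'(y)\nu'(y')$ and summing over $y\le k<y'$, we obtain
\[
\Pro(Y\le k,N=n)\,\Pro(Y>k,N=n')\ \ge\ \Pro(Y>k,N=n)\,\Pro(Y\le k,N=n').
\]
Thus, on the support $A$ of $N$, the law of $Y$ given $N=n$ is stochastically nondecreasing in $n$. The same is therefore true of the law of $D$.

Let $d_u(n)$ be the lower $u$-quantile of $D$ given $N=n$, and set $e_u(n)=n+d_u(n)$. With $\eta_u=(e_u)_\#(\nu*w)$, the law of $N+D$ is $\int_0^1\eta_u\,du$.

It remains to contract $\eta_u$ back to $\nu*w$. Define
\[
S_u(y)=\inf_{n\in A}\big\{n+(y-e_u(n))^+\big\}.
\]
Since $d_u$ is nondecreasing, $e_u(m)-e_u(n)\ge m-n$ for $n<m$ in $A$. It follows that $S_u(e_u(m))=m$ for every $m\in A$. As an infimum of contractions that is finite at one point, $S_u$ is a contraction. Hence $\nu*w=(S_u)_\#\eta_u\preceq\eta_u$.
\end{proof}

\begin{lemma}\label{lem:mixinterval}
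Let $\mu$ be a finite log-concave measure on $\Z$, and let $B\subseteq\Z$. There are intervals $I_u$, $u\in(0,1)$, such that $\int_0^1\mu|_{I_u}\,du\preceq\mu|_B$.
\end{lemma}
\begin{proof}
Let $f$ be the mass function of $\mu$ and let $x^*$ be a mode. We may assume that $f>0$ on $B$. Enumerate $B$ as $\dots<b_{-2}<b_{-1}<x^*\le b_0<b_1<\cdots$, where either side may be finite or empty. Define a contraction by $S(x^*)=x^*$ and $S(x+1)-S(x)=\ind_B(x)$. Then $S(b_i)=x^*+i$. Hence $S_\#(\mu|_B)$ has mass function $gf$, where
\[
g(x^*+i)=\frac{f(b_i)}{f(x^*+i)}
\]
if $b_i$ exists, and $g(x^*+i)=0$ otherwise. The point $x^*+i$ lies between $x^*$ and $b_i$, so $g$ is well defined and $0\le g\le1$.

Suppose that $i\ge0$ and that $b_{i+1}$ exists. Write $y=x^*+i$ and $b_i=y+d$, where $d\ge0$. Then $b_{i+1}\ge y+1+d$, and so
\[
g(y+1)\le\frac{f(y+1+d)}{f(y+1)}\le\frac{f(y+d)}{f(y)}=g(y).
\]
The first inequality holds because $f$ is nonincreasing to the right of $x^*$, and the second holds by log-concavity. Thus $g$ is nonincreasing on $[x^*,\infty)$. The mirror argument shows that $g$ is nondecreasing on $(-\infty,x^*-1]$. Therefore each set $I_u=\{g>u\}$ is an interval, and $S_\#(\mu|_B)=\int_0^1\mu|_{I_u}\,du$.
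\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lattice}}]
By Lemmas \ref{lem:reduction} and \ref{lem:exist}, it suffices to consider a spell problem with finite $T$ and a log-concave initial law, and to show that interval rules approach its infimum.

For a sequence of estimates $c$, set $v^c_{T+1}=0$ and
\[
v^c_t(x)=\min\big\{K_t,\ \rho_t(x-c_t)+\E\,v^c_{t+1}(x+W_t)\big\}.
\]
By backward induction, $v_t^c(x)$ is the least cost from state $x$ in period $t$ when the estimates are $c$. So the optimal cost from a measure $\mu$ in period $t$ is $\Phi_t(\mu)=\inf_c\mu(v^c_t)$. For $\nu\le\mu$, define
\begin{align}
F_t(\mu,\nu)&=\inf_c\Big\{K_t(|\mu|-|\nu|)+\nu\big(\rho_t(\cdot-c_t)\big)+(\nu*w_t)(v^c_{t+1})\Big\}\label{eq:F1}\\
&=K_t(|\mu|-|\nu|)+\inf_{c_t}\nu\big(\rho_t(\cdot-c_t)\big)+\Phi_{t+1}(\nu*w_t).\label{eq:F2}
\end{align}
For fixed $c$, the expression in braces is at least $\mu(v^c_t)$. Equality holds when $\nu$ is the restriction of $\mu$ to the set where silence attains the minimum in $v^c_t$. Hence
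\begin{equation}\label{eq:bellman}
\Phi_t(\mu)=\inf_{\nu\le\mu}F_t(\mu,\nu)=\inf_{B\subseteq\Z}F_t(\mu,\mu|_B).
\end{equation}

\emph{Step 1: less dispersed measures are cheaper.} We prove by backward induction that $\mu\preceq\mu'$ implies $\Phi_t(\mu)\le\Phi_t(\mu')$ for all finite measures $\mu,\mu'$. This is trivial for $t=T+1$. Assume it for $t+1$, and let $\nu\preceq\nu'$. Lemma \ref{lem:mixnoise} gives, for every $c$,
\[
(\nu'*w_t)(v^c_{t+1})=\int_0^1\eta_u(v^c_{t+1})\,du\ \ge\ \inf_u\Phi_{t+1}(\eta_u)\ \ge\ \Phi_{t+1}(\nu*w_t).
\]
So $\Phi_{t+1}(\nu*w_t)\le\Phi_{t+1}(\nu'*w_t)$. Together with \eqref{eq:distortion} and \eqref{eq:F2}, this shows that
\begin{equation}\label{eq:Fmono}
F_t(\mu,\nu)\le F_t(\mu',\nu')\quad\text{if }\ \nu\le\mu,\ \ \nu'\le\mu',\ \ |\mu|=|\mu'|,\ \ \nu\preceq\nu'.
\end{equation}
Now let $\mu=S_\#\mu'$. For every $\nu'\le\mu'$, by \eqref{eq:transport} we may apply \eqref{eq:Fmono} to $\nu=S_\#\nu'$. Then \eqref{eq:bellman} yields $\Phi_t(\mu)\le\Phi_t(\mu')$.

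\emph{Step 2: intervals suffice.} Let $\mu$ be log-concave and let $B\subseteq\Z$. Take the intervals $I_u$ of Lemma \ref{lem:mixinterval}, and put $\nu=\int_0^1\mu|_{I_u}\,du$. Then $\nu\le\mu$ and $\nu\preceq\mu|_B$. Therefore
\[
F_t(\mu,\mu|_B)\ \ge\ F_t(\mu,\nu)\ \ge\ \inf_u F_t(\mu,\mu|_{I_u}).
\]
The first inequality is \eqref{eq:Fmono}. The second holds because the expression in braces in \eqref{eq:F1} is affine in $\nu$. Thus the last infimum in \eqref{eq:bellman} may be restricted to intervals.

For an interval $I$, the measure $\mu|_I*w_t$ is again log-concave, since convolution preserves log-concavity on $\Z$ \cite{KG}. Backward induction in \eqref{eq:F2} now shows that, for every log-concave $\mu$, the value $\Phi_t(\mu)$ is the infimum of the costs of interval rules.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABSS} I. Arieli, Y. Babichenko, D. Shaiderman and X. Shi. Persuading while learning. arXiv:2407.13964, 2024.
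\bibitem{CM} J. Chakravorty and A. Mahajan. Fundamental limits of remote estimation of autoregressive Markov processes under communication constraints. \emph{IEEE Trans. Automat. Control} 62, 2017.
\bibitem{CM20} J. Chakravorty and A. Mahajan. Remote estimation over a packet-drop channel with Markovian state. arXiv:1807.09706, 2018.
\bibitem{DJ} S. Dharmadhikari and K. Joag-Dev. \emph{Unimodality, Convexity, and Applications}. Academic Press, 1988.
\bibitem{DSB} M. Dutta, R. Singh and S. Bhatnagar. Jointly optimal policies for remote estimation of autoregressive Markov processes over time-correlated fading channel. arXiv:2512.21630, 2025.
\bibitem{GAB} X. Gao, E. Akyol and T. Ba\c{s}ar. Optimal communication scheduling and remote estimation over an additive noise channel. arXiv:1610.05471, 2016.
\bibitem{HMY} B. Hajek, K. Mitzel and S. Yang. Paging and registration in cellular networks: jointly optimal policies and an iterative algorithm. \emph{IEEE Trans. Inform. Theory} 54, 2008.
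\bibitem{Ib} I. A. Ibragimov. On the composition of unimodal distributions. \emph{Theory Probab. Appl.} 1, 1956.
\bibitem{KG} J. Keilson and H. Gerber. Some results for discrete unimodality. \emph{J. Amer. Statist. Assoc.} 66, 1971.
\bibitem{LT} T. Lewis and J. W. Thompson. Dispersive distributions, and the connection between dispersivity and strong unimodality. \emph{J. Appl. Probab.} 18, 1981.
\bibitem{LM} G. M. Lipsa and N. C. Martins. Remote state estimation with communication costs for first-order LTI systems. \emph{IEEE Trans. Automat. Control} 56, 2011.
\bibitem{MH17} A. Molin and S. Hirche. Event-triggered state estimation: an iterative algorithm and optimality properties. \emph{IEEE Trans. Automat. Control} 62, 2017.
\bibitem{NBTV} A. Nayyar, T. Ba\c{s}ar, D. Teneketzis and V. V. Veeravalli. Optimal strategies for communication and remote estimation with an energy harvesting sensor. \emph{IEEE Trans. Automat. Control} 58, 2013.
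\bibitem{SS} M. Shaked and J. G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.
\bibitem{SBHJ} T. Soleymani, J. S. Baras, S. Hirche and K. H. Johansson. Value of information in feedback control: global optimality. arXiv:2103.14012, 2021.
\bibitem{VM} M. M. Vasconcelos and N. C. Martins. Optimal estimation over the collision channel. \emph{IEEE Trans. Automat. Control} 62, 2017.
\end{thebibliography}

\appendix
\section{Proofs Deferred from Section \ref{sec:model}}\label{ap:prelim}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Let $h=(u_1,\dots,u_s)$ be a pattern of decisions that is either empty or ends with a report. Let $V(h)$ be the infimum of the cost from period $s+1$ on, given the pattern $h$, when the source starts from $W_s$ (or from $X_1$ if $h$ is empty). Set $V(h)=0$ if $s=T$. For $t>s$, let $h^t$ be the pattern $h$ followed by silence until a report in period $t$. Let $J^h$ be the cost of the spell problem that starts in period $s+1$ with charges
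\[
K_t=\lambda_t(h,0,\dots,0)+V(h^t).
\]

Consider any policy for the problem defining $V(h)$. Let $\tau$ be the time of its first report, and let $c_t$ be its estimate when nothing has been received up to period $t$. On the event $\{\tau=t\}$, condition on the seed and on the states up to period $t$. The noise accumulated after period $t$ is independent of these variables. With these variables frozen, and with messages and estimates shifted by the known prediction, the two strategies form a policy for the problem defining $V(h^t)$. So the conditional cost after period $t$ is at least $V(h^t)$. The total cost is therefore at least $J^h(\tau,c)$, which gives $V(h)\ge\inf J^h$.

For each $h$, choose an interval rule that minimizes $J^h$, and use it on the accumulated noise after the pattern $h$. This defines an interval policy. Let $C_n$ be the cost of its first $n$ spells. Let $R_n$ be the value of $V$ at the pattern ending with the $n$-th report, with $R_n=0$ if there is no such report. Induction on $n$, using $\min J^h\le V(h)$, gives $\E[C_n+R_n]\le V(\emptyset)$. Since $R_n\ge0$, monotone convergence shows that the policy costs at most $V(\emptyset)$.
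\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minimal}]
We squeeze $\nu$ toward the mode. Both measures are atomless. For $x\ge x^*$, define
\[
S(x)=\min\big\{y\ge x^*:\ \mu[x^*,y]\ge\nu[x^*,x]\big\}.
\]
Then $S$ is nondecreasing, $S(x^*)=x^*$, and $\mu[x^*,S(x)]=\nu[x^*,x]$. Also $S(x)\le x$, because $\nu\le\mu$. The density of $\mu$ is nonincreasing to the right of $x^*$, so for every $\delta>0$,
\[
\mu[S(x),S(x)+\delta]\ \ge\ \mu[x,x+\delta]\ \ge\ \nu[x,x+\delta].
\]
Hence $S(x+\delta)\le S(x)+\delta$.

For $x,y\ge x^*$, we have $S(x)\le y$ exactly when $\nu[x^*,x]\le\mu[x^*,y]$. Therefore
\[
\nu\{x\ge x^*:S(x)\le y\}=\min\big\{\mu[x^*,y],\ \nu[x^*,\infty)\big\}.
\]
This says that $S$ maps $\nu|_{[x^*,\infty)}$ to the restriction of $\mu$ to an interval with left endpoint $x^*$. Define $S$ to the left of $x^*$ by the mirror construction. The resulting map is a contraction of $\R$, and $S_\#\nu=\mu|_I$ for an interval $I\ni x^*$.
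\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{ap:converse}
Let $W\sim w$. On $\Z$, integrals below denote sums.

A nondegenerate distribution has a unimodal convolution with every unimodal distribution only if it is log-concave (\cite{Ib} on $\R$, \cite{KG} on $\Z$). Applying this to $-W$, we obtain a unimodal distribution $\pi$ whose convolution with the law of $-W$ is not unimodal. On $\Z$, let $k$ be the mass function of $\pi$. On $\R$, we may take $\pi$ to have a continuous density $k$ with compact support. Indeed, truncating $\pi$ and convolving it with a narrow triangular density gives unimodal approximations of this kind, and weak limits of unimodal distributions are unimodal \cite[Chapter 1]{DJ}. After a translation, $k$ attains its maximum $M$ at $0$.

The function $H(x)=\E\,k(x+W)$ is continuous, vanishes at infinity, and is not unimodal. Hence there are points $x_1<x_2<x_3$ and a level $\theta>0$ such that
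\[
H(x_2)<\theta<\min\{H(x_1),H(x_3)\}.
\]
Let $X_1$ be uniform on a bounded interval $A$, of size $L$, that contains $\{H>\theta\}$. Set
\[
\rho_1=0,\qquad \rho_2=M-k,\qquad \lambda_1=\max H-\theta,\qquad \lambda_2=M .
\]
Since $\rho_2\le\lambda_2$, silence is optimal in period 2 against any estimate. After a report in period 1, the least total cost is $\lambda_1+M-\max H=M-\theta$. After silence at $X_1=x$, it is $M-H(x-c_2)$. So the least cost of a policy with first-period silent set $B$ and estimate $c_2$ is
\[
M-\theta-\frac1L\int_{B\cap A}\big(H(x-c_2)-\theta\big)\,dx .
\]
For $B=\{H>\theta\}$ and $c_2=0$, the integral equals $\int(H-\theta)^+$.

If $B$ is an interval, the integral equals $\int_I(H-\theta)$ for the interval $I=(B\cap A)-c_2$. Choose disjoint intervals $N_i$ around the points $x_i$, each of positive size, on which $H-\theta$ has a constant strict sign. (On $\Z$, take $N_i=\{x_i\}$.) Either $I$ contains $N_2$, or it is disjoint from one of $N_1$ and $N_3$. In both cases
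\[
\int_I(H-\theta)\ \le\ \int(H-\theta)^+-\min_i\int_{N_i}|H-\theta| .
\]
Thus every interval policy is suboptimal, by a margin that does not depend on the policy. In particular, the conclusion persists if we add $\varepsilon\min\{e^2,1\}$ to both distortions for a small $\varepsilon>0$.\qed

\section{Existence of an Optimal Interval Rule}\label{ap:exist}
\begin{proof}[Proof of Lemma \ref{lem:exist}]
Let $J^*=\inf J_T$, which we may assume to be finite. Since $J_n\le J_T$, for every $j\ge1$ there is an interval rule $(\tau^j,c^j)$ with
\[
J_{\min\{j,T\}}(\tau^j,c^j)\le J^*+1/j .
\]
On $\Z$, describe its intervals by half-integer or infinite endpoints. On both state spaces, represent an empty interval by two equal endpoints. By a diagonal argument, we may assume that for every $t$ the two endpoints of $I^j_t$ and the estimate $c^j_t$ converge in $[-\infty,\infty]$. Let $I_t$ be the open interval between the limiting endpoints. Let $c_t$ be the limit of $c^j_t$ if this limit is finite, and let $c_t=0$ otherwise. This defines an interval rule $(\tau,c)$.

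Almost surely, no $X_t$ equals a limiting endpoint. So, almost surely, for each $t$ the indicators of $\{\tau^j>t\}$ and $\{\tau^j=t\}$ eventually coincide with those of $\{\tau>t\}$ and $\{\tau=t\}$. Moreover,
\[
\liminf_j\rho_t(X_t-c^j_t)\ge\rho_t(X_t-c_t).
\]
When the limit of $c^j_t$ is finite, this is lower semicontinuity. When it is infinite, the left side equals $\sup\rho_t$. Fatou's lemma now gives $J_n(\tau,c)\le\liminf_jJ_n(\tau^j,c^j)\le J^*$ for every finite $n\le T$. By monotone convergence, $J_T(\tau,c)=J^*$.
\end{proof}

\end{document}
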